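# Reconstructing locally covariant quantum field theories and their charged fields from Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify four-dimensional locally covariant quantum field theories on spacetimes with Cauchy surface $\mathbb R^3$. Such a theory is equivalent to a single algebra together with its response to compactly supported perturbations of the Minkowski metric, subject to three axioms. In particular, every symmetry of the Minkowski algebra that commutes with the relative Cauchy evolution extends to the local net of every spacetime. This answers Fewster's question about accidental symmetries for local nets, and an example shows that it cannot be extended to all global algebras. We then prove a locally covariant Doplicher–Roberts theorem. A theory of observables satisfying standard assumptions is the fixed-point theory of a unique locally covariant field theory, with one compact gauge group, on all spacetimes with noncompact Cauchy surfaces.

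## 1. Introduction and results

### 1.1 Previous work

Brunetti, Fredenhagen and Verch [BFV] describe a quantum field theory as a functor from spacetimes to algebras. Fewster [F] identified the global gauge group with the automorphism group of this functor, with the eventual aim of a functorial theory of superselection sectors. We address two problems in this programme.

**How much of a theory is determined in flat space?** Natural transformations intertwine the relative Cauchy evolution [FV], and an endomorphism of an additive theory is determined by its Minkowski component [F]. These results require a transformation already defined on all spacetimes. The statement that every Minkowski gauge symmetry commuting with the relative Cauchy evolution *extends* is assumption (9) of [F]. It is checked there for free fields and otherwise left open. A classification of theories by flat-space data amounts to controlling the localization of the spacetime category at Cauchy morphisms. Explicit descriptions of that localization were known in dimension one and in the two-dimensional conformal case; see [BGS, §1].

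**Do the observables determine the charged fields?** In Minkowski space they do, by the theorem of Doplicher and Roberts [DR1, DR2]. This extends to a fixed curved spacetime whose diamonds form a directed set [GLRV]. Brunetti and Ruzzi [BR] attached a gauge group to each spacetime and named covariant reconstruction of the fields as the next step. Vasselli [V1, V2] records that reconstruction is open even on one multiply connected spacetime. He also constructs inequivalent field nets on such spacetimes with the same observables.

### 1.2 Setting

A *spacetime* is a connected, oriented, time-oriented, globally hyperbolic Lorentzian 4-manifold with a spin structure. We view a spin structure as a double cover of the oriented frame bundle, so it does not depend on the metric. A *morphism* is an isometric embedding preserving both orientations, with causally convex image, together with a lift to these covers. It is *Cauchy* if its image contains a Cauchy surface.

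A *region* is a nonempty, connected, causally convex open set. A spacetime or region is *elementary* if its Cauchy surfaces are diffeomorphic to $\mathbb R^3$. We write $J=J^+\cup J^-$, $I=I^+\cup I^-$, and $D$ for the domain of dependence.

All C\*-algebras are unital, and all homomorphisms are unital and injective. A *theory* on a class of spacetimes is a functor $A$ to C\*-algebras with two properties.

- **Time-slice:** Cauchy morphisms are sent to isomorphisms.
- **Regularity:** the images $A(M;U)$ of the algebras $A(U)$, for relatively compact regions $U\subset M$ in the class, have dense union in $A(M)$.

The theories of [BFV, F] are those that ignore spin structures, and the additivity assumed in [F] implies regularity. Elementary regions form a basis of every spacetime. So a theory on elementary spacetimes defines a local net on every spacetime, whatever its topology.

Let $M_0=(\mathbb R^4,\eta)$ be Minkowski space, with coordinates $(t,x)$. Let $\mathcal G$ be the set of time-oriented globally hyperbolic metrics on $\mathbb R^4$ that agree with $\eta$ outside a compact set. Agreement of metrics always includes time orientation. Put $X_g=(\mathbb R^4,g)$.

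For large $T$, the half-spaces $H^\pm=\{\pm t>T\}$ are Cauchy regions of both $X_g$ and $M_0$. They give isomorphisms $\tau_g^\pm:A(X_g)\to A(M_0)$. Up to a conventional inversion, the relative Cauchy evolution is
$$r_A(g)=\tau_g^+(\tau_g^-)^{-1}.$$

Suppose $g,h\in\mathcal G$ agree near a common spacelike Cauchy surface $\Sigma$. Write $g|h$ for the metric equal to $g$ in the past of $\Sigma$ and to $h$ in its future. It has $\Sigma$ as a Cauchy surface, so it belongs to $\mathcal G$.

**Definition.** A *response* is a C\*-algebra $\mathfrak A$ with a map $r:\mathcal G\to\operatorname{Aut}\mathfrak A$ satisfying the following.

- **(R1)** $r(\eta)=\mathrm{id}$, and $r(\Phi_*g)=r(g)$ for all $\Phi\in\mathrm{Diff}_c(\mathbb R^4)$.
- **(R2)** $r(h)=r(g|h)\,r(g)^{-1}\,r(h|g)$ whenever $g,h,\Sigma$ are as above.
- **(R3)** As $K\subset M_0$ ranges over compact sets, the following subalgebras have dense union:
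$$\mathfrak A(K)=\{a:\ r(g)a=a\text{ whenever }\operatorname{supp}(g-\eta)\cap J(K)=\emptyset\}.$$

Morphisms of responses are homomorphisms intertwining the maps $r(g)$. Neither a net nor a Poincaré action is part of the data.

### 1.3 New results

**Theorem A (classification).** *The functor $A\mapsto(A(M_0),r_A)$ is an equivalence from theories on elementary spacetimes, with natural transformations, to responses. For an elementary region $V\subset M_0$, the algebra $A(M_0;V)$ is the closure of $\bigcup_{K\subset V}\mathfrak A(K)$.*

Thus a flat-space theory can be placed on these curved spacetimes exactly when it admits a response, and the response determines how.

**Corollary B (accidental symmetries).**

1. *For a theory $A$ on elementary spacetimes, $\operatorname{Aut}(A)$ is the group of all automorphisms of $A(M_0)$ commuting with $r_A$.*
2. *Let $A$ satisfy assumptions (1)–(8) of [F, §4] in dimension four. Its local von Neumann algebras in Minkowski space generate a canonical theory $A^w\supset A$ on elementary spacetimes. Fewster's group $G_{\rm rce}$ is exactly the group of automorphisms of $A^w$ preserving the Minkowski vacuum.*

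For the second problem, let $A$ be a theory on all spacetimes with noncompact Cauchy surfaces. This class is closed under passing to regions. Put $\mathfrak A=A(M_0)$ and assume the following.

- **(H1) Causality.** Algebras of causally disjoint regions commute.
- **(H2) Additivity.** An element of $A(M)$ commuting with $A(M;V)$ for all elementary $V\subset U$ commutes with $A(M;U)$.
- **(H3) The Doplicher–Roberts hypotheses.** The algebra $\mathfrak A$ acts faithfully and irreducibly on a separable Hilbert space. It contains $\mathfrak M(O)=A(M_0;O)''$ for each double cone $O$. This net has Borchers' property B and satisfies Haag duality, $\mathfrak M(O)=\bigcap_{O_1\perp O}\mathfrak M(O_1)'$.
- **(H4)** Each $r_A(g)$ is implemented by a unitary $\mathsf V(g)$, as in assumption (8) of [F].

Condition (H2) follows from norm additivity, or from weak additivity in any faithful representation. Conditions (H3) and (H4) concern only Minkowski space.

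A *multiplet* for an irreducible unitary representation $\sigma$ of a compact group is a family $\psi_1,\dots,\psi_d$ transforming by $\sigma$, with $\psi_i^*\psi_j=\delta_{ij}$ and $\sum_j\psi_j\psi_j^*=1$. Under (H3), [DR1] and [DR2, §3] provide a compact group $G$, a central element $k$ with $k^2=1$, and a field net $\mathfrak F(O)$ with quasilocal algebra $\mathfrak F$, such that:

- $\mathfrak F(O)^G=\mathfrak M(O)$, and $\mathfrak F(O)$ contains a multiplet for every $\sigma$;
- spacelike separated fields graded-commute for the grading defined by $k$;
- $G$ is the group of all automorphisms of $\mathfrak F$ fixing $\mathfrak A$ pointwise;
- the classes $\sigma$ label the DHR sectors of finite statistics.

We use the C\*-version, in which $\mathfrak F(O)$ is generated in norm by $\mathfrak M(O)$ and the multiplets. The action of $G$ is then pointwise norm continuous, as are all group actions below.

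**Theorem C (covariant Doplicher–Roberts reconstruction).** *Under (H1)–(H4), there is a theory $F$ on all spacetimes with noncompact Cauchy surfaces, with an action of $G$, such that:*

1. *$F(M)^G=A(M)$ naturally in $M$, and $G$ is the group of all automorphisms of $F$ fixing $A$.*
2. *Fields in causally disjoint regions graded-commute.*
3. *$F(M_0)=\mathfrak F$, and $\mathfrak F(O_1)\subset F(M_0;O)\subset\mathfrak F(O)$ whenever $\overline O_1\subset O$. Every $F(M;U)$ contains multiplets of all types.*
4. *$F$ is unique up to equivariant isomorphism over $A$, among theories with fixed-point theory $A$ and Minkowski inclusion $\mathfrak A\subset\mathfrak F$ in which fields commute with causally disjoint observables.*
5. *If $A$ ignores spin structures, so does $F$.*

The proofs use spacetime deformation [FNW]. Axiom (R2) is Bogoliubov's causal factorization. Its use to remove cutoffs comes from [BrF], and it was applied to metric perturbations of scalar fields in [BuF]. Transporting covariance to charged sectors by local unitaries is familiar for conformal nets [DFK]. The new construction is in §§2–3. It defines a local observable by requiring that its incoming image depend only on its causal past, and its outgoing image only on its causal future.

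## 2. Geometry

### 2.1 Standard facts

**(G1)** A compact spacelike acausal hypersurface with boundary, possibly disconnected, lies in a spacelike Cauchy surface. Every spacelike Cauchy surface $\Sigma$ is the level $t=0$ of a splitting $M=\mathbb R\times\Sigma$ with metric $N^2dt^2-q_t$ and Cauchy levels [BS, Theorems 1.1 and 1.2, and the last remark of §4].

**(G2)** If $S$ is a connected acausal spacelike hypersurface without boundary, then $D(S)$ is a region with Cauchy surface $S$. So is its intersection with any region containing $S$.

An isometric open embedding $e:U\to X$ that maps a Cauchy surface $S$ to an acausal set has causally convex image. Indeed, if $\gamma$ is an inextendible causal curve in $X$, each component of $\gamma\cap e(U)$ meets $e(S)$, so there is at most one component.

**(G3)** The metrics for which $dt$ is timelike have the form
$$N^2dt^2-q_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).$$
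The data $(N,\beta,q)$ range over a convex set. To *interpolate* means to take convex combinations of these data.

**(G4)** An inextendible causal curve in $X_g$ eventually leaves every compact set, so it runs from $t=-\infty$ to $t=+\infty$. Call a spacelike hypersurface *standard of level $c$* if it is the image of $\{t=c\}$ under an element of $\mathrm{Diff}_c(\mathbb R^4)$. It separates the far past from the far future, and causal curves cross it in only one direction. Hence it is a Cauchy surface.

**(G5)** Any two elementary spacetimes are joined by a chain of Cauchy morphisms [FV, Proposition 2.4]. Spin lifts exist because these spacetimes are contractible. A natural transformation of theories on elementary spacetimes is therefore determined by its component at $M_0$, and is invertible if that component is.

**Lemma 1.** *Let $S$ be a relatively compact connected open subset of a spacelike Cauchy surface of $M$. Let $j$ embed a neighbourhood of $\overline S$ in $\mathbb R^3$, compatibly with orientation and spin structure. For $T>0$, the map $\mathrm{id}\times j$ is a morphism from $D(S)\cap\{|t|<T\}$ into some $X_g$. One can arrange that $dt$ is $g$-timelike, that $g=\eta$ for $|t|\ge2T$, and that coordinate light speeds are bounded uniformly for $T\le1$.*

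*Proof.* In the splitting (G1), $D(S)\subset\mathbb R\times S$. Interpolate between the transported metric and $\eta$, using a product cutoff equal to one on $[-T,T]\times j(\overline S)$. Light speeds are bounded as stated, so the levels of $t$ are Cauchy surfaces. Now apply (G2). ∎

### 2.2 Blocks and charts

A *disc* is a smoothly embedded, spacelike, acausal closed 3-ball. A *block* is a compact set $C$ with $K\subset C\subset D(K)$ for some disc $K$, called a *core*. Then $J(C)=J(K)$. Morphisms send blocks to blocks.

Let $M$ be elementary and $L\subset M$ compact. Any spacelike Cauchy surface $\Sigma$ contains a disc $K\supset J(L)\cap\Sigma$, and $K\cup L$ is a block. So the blocks of $M$ are directed under inclusion.

A *chart* of $C$ is a morphism $e:U\to X_g$, where $U$ is a region containing $C$ and $g\in\mathcal G$. Charts exist by Lemma 1.

Two charts are *past equivalent*, written $e\sim_-e'$, if for some open neighbourhood $V$ of $C$ there is a spin isometry
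$$f:I^-(eV)\longrightarrow I^-(e'V)$$
which is onto, satisfies $fe=e'$ on $V$, and is the identity for $t\ll0$, as is its inverse. The same then holds for every smaller $V$, so this is an equivalence relation. Define $\sim_+$ dually, and write $e\approx e'$ if both hold.

Two operations preserve the $\approx$-class of a chart $e$ into $X_g$.

- **(a)** Composing with $\Phi\in\mathrm{Diff}_c(\mathbb R^4)$, taken with the spin lift that is the identity at infinity.
- **(b)** Replacing $g$ by $g'\in\mathcal G$, where $L=\operatorname{supp}(g'-g)$ misses $J_g(eC)$, and shrinking the domain so that its image avoids $J_g(L)$.

In (b), causal curves through the new image never reach $L$. We call $g'$ a *spacelike perturbation* of $g$.

### 2.3 Any past can be joined to any future

**Lemma 2.** *Let $K\subset X_g$ be a disc and $L$ a compact set disjoint from $J(K)$. For all sufficiently negative $c$, there is a standard surface of level $c$ that contains $K$ and has $L$ in its chronological past. The same holds with "future" in place of "past".*

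*Proof.* Choose a future timelike vector field $v$ equal to $\partial_t$ outside a compact set, and let $\{t\le c\}$ lie in the flat past. Take $R$ so large that $\{|x|<R\}$ contains $K$, $L$, the supports of $g-\eta$ and $v-\partial_t$, and $J(K\cup L)\cap\{t=c\}$.

Apply (G1), in the Cauchy region $X_g\setminus J^-(L)$, to
$$K\cup\{t=c,\ R\le|x|\le R+1\}.$$
The resulting Cauchy surface has $L$ in its past. It meets each orbit of $v$ once, so it is a graph over $|x|\ge R$. Replace that part by $\{t=c\}$. The new surface is spacelike, meets each orbit once, and equals $\{t=c\}$ outside a compact set. Sliding along the orbits shows that it is standard. For the other assertion, use $X_g\setminus J^+(L)$. ∎

Let $e_0,e_1$ be charts of $C$ with target metrics $g_0,g_1$, and let $K$ be a core. They are *matched along $\Sigma$* if $\Sigma$ is standard for both metrics, $g_0=g_1$ near $\Sigma$, $e_0=e_1$ near $K$, and $e_1K\subset\Sigma$.

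**Lemma 3.** *Let $e_0,e_1$ be charts of $C$, and let $L\subset X_{g_1}$ be compact and disjoint from $J(e_1C)$. After replacing $e_0$ by an $\approx$-equivalent chart, they are matched along a surface having $L$ on whichever side we prescribe.*

*Proof.* By (G1), choose a slightly larger disc $K_1$ in both domains, with $K$ in its interior and $J(e_1K_1)\cap L=\emptyset$. Lemma 2 gives standard surfaces of the same level through $e_0K_1$ and $e_1K_1$, with $L$ on the prescribed side of the second. By (a), assume both are $P=\{t=c\}$. The diffeomorphism applied to $X_{g_1}$ will be undone at the end, on both charts.

Choose oriented coordinates on a convex neighbourhood of $K$ in which $K$ is a round ball about the origin, $K_1$ is locally the hyperplane $z^0=0$, and $z^0$ increases across it to the future. The embeddings
$$z\mapsto e_i(0)+s^{-1}\bigl(e_i(sz)-e_i(0)\bigr),\qquad 0<s\le1,$$
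extend at $s=0$ to an isotopy from $e_i$ to an affine map. They all send the hyperplane into $P$. The orientation-preserving affine maps that do so and respect the two sides form a connected set. Hence $e_0$ is isotopic to $e_1$ through such embeddings. Inserting a spatial rotation through $2\pi$ if necessary makes the isotopy match their spin lifts.

Cut off the velocity field of this isotopy close to the moving disc. The resulting vector field is tangent to $P$. Its flow gives $\Phi\in\mathrm{Diff}_c(\mathbb R^4)$ preserving $P$, with $\Phi e_0=e_1$ near $K$. So we may assume $e_0=e_1$ near $K$.

For small $\varepsilon$, $dt$ is timelike for both metrics on $|t-c|\le\varepsilon$. Interpolate to a metric $g_0'$ equal to $g_1$ for $|t-c|\le\varepsilon/2$ and to $g_0$ for $|t-c|\ge\varepsilon$. The two boundary planes are Cauchy for $g_0$ by (G4), and light speeds in the slab are bounded. Thus $P$ is Cauchy for $g_0'$, and $g_0'\in\mathcal G$.

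The compact set $\operatorname{supp}(g_1-g_0)\cap J_{g_0}(e_0K)$ misses $P$, so it misses the slab when $\varepsilon$ is small. Therefore $g_0'$ is a spacelike perturbation of $g_0$, and (b) finishes the proof. ∎

**Splicing.** Matched charts $e_0,e_1$ give charts $e_{ij}$ of $C$ into $X_{g_i|g_j}$ such that
$$e_{ij}\sim_-e_i,\qquad e_{ij}\sim_+e_j. \tag{1}$$

To construct them, choose a slightly larger open 3-ball $S\supset K$ near which $e_0=e_1$, with $e_0S\subset\Sigma$. Let $U\supset C$ be the intersection of $D(S)$ with both domains. Define $e_{ij}$ on $U$ to be $e_i$ in the past of $S$ and $e_j$ in its future. The two halves map to opposite sides of $\Sigma$, so this is an embedding, and it is a morphism by (G2).

We have $I^+(e_{ij}U)=e_{ij}U\cup I^+(e_jS)$. The map equal to $e_je_{ij}^{-1}$ on the first set and to the identity on the second proves $e_{ij}\sim_+e_j$. The past statement is dual.

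### 2.4 Past and future determine a chart

**Lemma 4.** *Let $K$ be a closed ball in $\Sigma\cong\mathbb R^3$, and let $\delta\in\mathrm{Diff}_c(\Sigma\setminus K)$. Suppose the spin lift of $\mathrm{id}_{\mathbb R}\times\delta$ that is the identity at spatial infinity is also the identity near $K$. Then $\delta$ is isotopic to the identity with support in a fixed compact subset of $\Sigma\setminus K$.*

*Proof.* The group $\mathrm{Diff}_c(\mathbb R^3)$ is connected by Cerf's theorem [C]. Consider the restriction fibration
$$\mathrm{Diff}_c(\mathbb R^3)\to\mathrm{Emb}^+(K,\mathbb R^3)\simeq SO(3).$$
It shows that $\pi_0\mathrm{Diff}_c(\Sigma\setminus K)$ is a quotient of $\pi_1SO(3)=\mathbb Z/2$. The generator rotates concentric spheres around $K$ through angles from $0$ to $2\pi$. Its lift is $-1$ near $K$, and this sign is invariant under isotopy. ∎

**Lemma 5.** *If $e\approx e'$, with target metrics $g,g'$, then $\Psi^*g'$ is a spacelike perturbation of $g$ for some $\Psi\in\mathrm{Diff}_c(\mathbb R^4)$.*

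*Proof.* Let $V$ be a small relatively compact region around a core $K$. Since $I^+(eV)\cap I^-(eV)=eV$, the two isometries glue to a spin isometry $f:I(eV)\to I(e'V)$, equal to the identity outside a compact set. We must extend $f$ from a neighbourhood of $J(eK)$.

Choose a connected neighbourhood $V_1$ of $K$ with compact closure in $V$. Choose future timelike fields $v,v'$ for $g,g'$, both equal to $\partial_t$ outside a compact set, with $v'=f_*v$ on the closed set $J(e'\overline V_1)$. A partition of unity provides $v'$. Using their flows, put
$$\Psi_\pm=\lim_{s\to\pm\infty}\mathrm{Fl}^{v'}_{-s}\circ\mathrm{Fl}^{v}_{s}.$$
The limits are attained on compact sets. They are diffeomorphisms intertwining the flows. The map $\Psi_\pm$ equals $f$ on $I^\pm(eV_1)$, and equals the identity for $\pm t\gg0$ and for $|x|\gg0$.

Give $\Psi_\pm$ the lift that is the identity on the connected set $\{\pm t\gg0\}\cup\{|x|\gg0\}$. This lift agrees with that of $f$ on the connected set $I^\pm(eV_1)$. Hence the lift of $\Psi_-^{-1}\Psi_+$ is the identity both near $eK$ and at spatial infinity.

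Take a slightly larger disc $K_1\subset V_1$, and standard surfaces $\Sigma\supset eK_1$ and $\Sigma'\supset e'K_1$ of the same level. In the flow coordinates $\mathbb R\times\Sigma$ and $\mathbb R\times\Sigma'$,
$$\Psi_\pm(s,y)=(s+u_\pm(y),\varphi_\pm(y)).$$
Near $eK$ and near infinity, $u_\pm=0$ and $\varphi_+=\varphi_-$. Scaling the time shift in $\Psi_-^{-1}\Psi_+$ to zero shows that $\varphi_-^{-1}\varphi_+$ satisfies the hypothesis of Lemma 4. So there is an isotopy $\varphi_\lambda$, $0\le\lambda\le1$, from $\varphi_-$ to $\varphi_+$, stationary outside a compact set $Q\subset\Sigma\setminus eK$. Enlarge $Q$ to contain the supports of $u_\pm$.

Choose $\varepsilon>0$ such that $J(eK)$ misses $[-\varepsilon,\varepsilon]\times Q$ and $J(e'K)$ misses $[-\varepsilon,\varepsilon]\times\varphi_\pm(Q)$. Let $\theta_u$ be the flow of $\rho(s)\partial_s$, where $\rho=0$ for $|s|\le\varepsilon/2$ and $\rho=1$ for $|s|\ge\varepsilon$. Let $\lambda(s)$ pass smoothly from $0$ to $1$ within $|s|<\varepsilon/2$. Define
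$$\Psi(s,y)=\bigl(\theta_{u_\pm(y)}(s),\ \varphi_{\lambda(s)}(y)\bigr)\qquad\text{for }\pm s\ge0.$$
This is a diffeomorphism. It equals $\Psi_\pm$ on the open set
$$\{y\notin Q\}\ \cup\ \{\pm s>\varepsilon,\ \pm(s+u_\pm(y))>\varepsilon\},$$
which contains $J^\pm(eK)$. Thus $\Psi=f$ near $J(eK)$. The same description shows that $\Psi$ is the identity outside a compact set. ∎

## 3. Proof of Theorem A

For a chart $e$ into $X_g$, write $r(e)=r(g)$.

### 3.1 A theory gives a response

Let $A$ be a theory on elementary spacetimes, and put $\mathfrak A=A(M_0)$ and $r=r_A$. Axiom (R1) holds because $\Phi:X_g\to X_{\Phi_*g}$ is an isomorphism equal to the identity on $H^\pm$.

For (R2), let $g_0,g_1$ agree near $\Sigma$, and let $L_\pm$ be the parts of $\operatorname{supp}(g_1-g_0)$ on its two sides. The complement $N$ of $J^+_{g_0}(L_+)\cup J^-_{g_0}(L_-)$ is a Cauchy region for all four metrics $g_i|g_j$, by (G2). The incoming isomorphism $P_i:\mathfrak A\to A(N)$ is computed in $N\cup I^-(\Sigma)$, so it depends only on $i$. Likewise the outgoing isomorphism $Q_j:A(N)\to\mathfrak A$ depends only on $j$. Then $r(g_i|g_j)=Q_jP_i$, which gives (R2).

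Let $V$ be an elementary region whose closure lies in a block $C$. For a chart $e$ of $C$ into $X_g$, put
$$j_e=\tau_g^-\circ A(e|_V):A(V)\to\mathfrak A.$$

**Lemma 6.** *The map $j_e$ depends only on the past class of $e$. The map $r(e)j_e$ depends only on its future class.*

*Proof.* Let $f:I^-(eV)\to I^-(e'V)$ be the restriction of a past equivalence. Choose $T$ so large that on $\{t<1-T\}$ both metrics are $\eta$, the maps $f^{\pm1}$ are the identity, and there are no points of $eV$ or $e'V$. Put $S=I^-(eV)\cap\{t=-T\}$. For large $T$, this is a union of open balls containing the spatial origin. It is therefore star-shaped, hence diffeomorphic to $\mathbb R^3$.

The elementary region $W=I^-(eV)\cap D(S)$ is the union of $I^-(eV)\cap\{t\ge-T\}$ and the flat set $D^-(S)$. It contains $eV$. Its Cauchy region $W_0=W\cap\{t<1-T\}$ is also a region of $M_0$, and $j_e$ is the composite
$$A(V)\to A(W)\cong A(W_0)\to A(M_0).$$
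The isometry $f$ carries $W$ onto the corresponding region for $e'$ and fixes $W_0$ pointwise. Hence $j_e=j_{e'}$. The second assertion is dual, since $r(e)j_e=\tau_g^+A(e|_V)$. ∎

Apply Lemma 6 to the identity chart of $C\subset M_0$ and its spacelike perturbations. It gives $A(M_0;V)\subset\mathfrak A(C)$. Regularity now proves (R3).

### 3.2 A response gives a theory

Let $(\mathfrak A,r)$ be any response. For a block $C$ in an elementary spacetime $M$, define $B(M;C)$ to be the set of functions $\mathbf a$ from charts of $C$ to $\mathfrak A$ such that
$$\mathbf a(e)=\mathbf a(e')\quad\text{if }e\sim_-e',\qquad r(e)\mathbf a(e)=r(e')\mathbf a(e')\quad\text{if }e\sim_+e'.$$
This is a \*-algebra under pointwise operations.

**Proposition 7.** *Evaluation at any chart $e_0$, with target metric $g_0$, is an isomorphism from $B(M;C)$ onto the C\*-algebra*
$$\{a\in\mathfrak A:\ r(g)a=r(g_0)a\text{ whenever }\operatorname{supp}(g-g_0)\cap J_{g_0}(e_0C)=\emptyset\}. \tag{2}$$

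*Proof.* Evaluation takes values in (2), by operation (b). For any chart $e_1$, Lemma 3 and (1) give
$$\mathbf a(e_1)=r(e_1)^{-1}r(e_{01})\,\mathbf a(e_0). \tag{3}$$
So evaluation is injective.

Let $a$ belong to (2), and put $b=r(g_0)a$. Lemma 5 and (R1) imply
$$r(e)a=b\quad\text{whenever }e\approx e_0. \tag{4}$$

*Claim.* Suppose $e\approx e'$. If $e\sim_-e_0$, then $r(e)a=r(e')a$. If $e\sim_+e_0$, then $r(e)^{-1}b=r(e')^{-1}b$.

By Lemma 5 and (R1), we may assume that $e'$ is obtained from $e$ by a spacelike perturbation $g'$ of its metric $g$. Put $L=\operatorname{supp}(g'-g)$.

Suppose $e\sim_-e_0$. By Lemma 3, match a chart equivalent to $e_0$, with metric $h$, to $e$ along a surface having $L$ in its past. It is then also matched to $e'$. Applying (R2) to the pair $g|h$ and $g'$ gives
$$r(g)^{-1}r(g')=r(g|h)^{-1}r(g'|h).$$
The spliced charts with metrics $g|h$ and $g'|h$ are both $\approx e_0$. By (4), the right side fixes $a$.

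If $e\sim_+e_0$, put $L$ in the future instead. Then (R2) gives
$$r(g')r(g)^{-1}=r(h|g')r(h|g)^{-1},$$
and the right side fixes $b$ by (4). This proves the claim.

For an arbitrary chart $e_1$, choose charts $e_{10},e_{01}$ in the classes specified by (1), and set
$$\mathbf a(e_1)=r(e_{10})^{-1}b,\qquad \mathbf b(e_1)=r(e_{01})a.$$
By the claim, these are independent of the choices. Moreover $\mathbf a$ depends only on the past class, and $\mathbf b$ only on the future class. Taking the four charts from a single splicing, (R2) and (4) give
$$r(e_1)\mathbf a(e_1)=r(e_{11})r(e_{10})^{-1}b=r(e_{01})r(e_{00})^{-1}b=\mathbf b(e_1).$$
Thus $\mathbf a\in B(M;C)$, and $\mathbf a(e_0)=a$. ∎

For $C\subset C'$, restricting functions to charts of $C'$ gives a map $B(M;C)\to B(M;C')$. By Proposition 7 it is injective. It is bijective if the blocks have a common core, since (2) is then the same algebra. Define
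$$B(M)=\varinjlim_C B(M;C).$$

For a morphism $\psi:M\to N$, put $(B(\psi)\mathbf a)(e)=\mathbf a(e\psi)$. Germs of charts of $C$ and of $\psi C$ correspond bijectively, preserving both equivalence relations. Hence $B(M;C)\cong B(N;\psi C)$, and $B$ is a functor with injective morphisms. It is regular because every block lies in a relatively compact elementary region.

Let $M\subset N$ be Cauchy. Every block of $N$ lies in a block $C'$ whose core $K$ belongs to a Cauchy surface of $M$. Then
$$B(N;C')\cong B(N;K)\cong B(M;K).$$
So $B(M)\to B(N)$ is onto, and $B$ is a theory. Morphisms of responses induce natural transformations by postcomposition.

### 3.3 The constructions are inverse

Evaluation at the identity chart identifies $B(M_0;C)$ with $\mathfrak A(C)$. By (R3), it identifies $B(M_0)$ with $\mathfrak A$. This also gives the formula for local algebras in Theorem A.

Let $\mathrm{ev}:B(X_g)\to\mathfrak A$ be evaluation at the identity chart. For a block in $H^-$, the inclusions into $M_0$ and $X_g$ are past equivalent, so $\tau_g^-=\mathrm{ev}$. For a block in $H^+$ they are future equivalent, so $\tau_g^+=r(g)\,\mathrm{ev}$. Therefore $r_B=r$.

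Conversely, suppose the response comes from a theory $A$. By Lemma 6, the assignment $a\mapsto(e\mapsto j_e(a))$ maps $A(V)$ into $B(M;C)$. These maps are compatible with enlarging $V$ and $C$, and with morphisms. Regularity extends them to a natural transformation $A\to B$. Its Minkowski component is the identity of $\mathfrak A$, so it is an isomorphism by (G5). Both identifications commute with morphisms of responses and of theories. This proves Theorem A. ∎

## 4. Symmetries

Corollary B(1) is immediate from Theorem A. For part (2) we need the following observation.

**Lemma 8.** *Let $z$ be a chain of morphisms of elementary spacetimes from $M_0$ to $M_0$, whose backward arrows are Cauchy. Let $O$ be a double cone. There is a finite word in the symbols $r(g)^{\pm1}$, depending only on $z$ and $O$, that equals $A(z)$ on $A(M_0;O)$ for every theory $A$.*

*Proof.* Follow $A(M_0;O)$ along the chain. By the time-slice property, at each stage it lies in the algebra of a relatively compact elementary region chosen from the geometry alone. Represent it in $\mathfrak A$ by a map $j_e$. Crossing an arrow $\psi$ does not change the representative if we use the charts $e$ and $e\psi$, since $j_eA(\psi)=j_{e\psi}$. By Lemma 6 and (1), changing charts applies a word of the form (3). Begin and end with the identity chart. ∎

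*Proof of Corollary B(2).* We recall the assumptions of [F] that are used. The vacuum representation is faithful, irreducible and Poincaré covariant, with cyclic invariant vector $\Omega$. The relative Cauchy evolution has implementers $\mathsf V(g)$ with $\langle\Omega,\mathsf V(g)\Omega\rangle\ne0$. For a bounded region $O$, the algebra $\mathfrak M(O)=A(M_0;O)''$ is generated by the algebras of diamonds in $O$. The group $G_{\rm rce}$ consists of the unitaries that fix $\Omega$, normalize each $\mathfrak M(O)$, and commute with the Poincaré group and all $\mathsf V(g)$.

Let $\mathfrak A^w$ be the norm closure of $\bigcup_O\mathfrak M(O)$. The maps $r_A(g)^{\pm1}$ send bounded local algebras into bounded local algebras, so $\operatorname{Ad}\mathsf V(g)$ preserves $\mathfrak A^w$. Axioms (R1)–(R3) pass to $\mathfrak A^w$ by weak continuity. Theorem A gives $A^w\supset A$.

By Lemma 8, $A^w(z)$ is, on each $\mathfrak M(O)$, the normal extension of $A(z)$. So $A^w$ ignores spin lifts, and Poincaré transformations act by their given unitaries. For a bounded elementary region $V$, take $z$ to be a chain of Cauchy morphisms from $M_0$ to $V$, followed by the inclusion. This gives
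$$A(M_0;V)\subset A^w(M_0;V)\subset\mathfrak M(V).$$

An element of $G_{\rm rce}$ acts on $\mathfrak A^w$ and commutes with the response. It therefore extends uniquely to a vacuum-preserving automorphism of $A^w$.

Conversely, such an automorphism is implemented by a unique unitary $U$ fixing $\Omega$. By naturality, $U$ commutes with the Poincaré group. It normalizes $\mathfrak M(V)$ by the displayed inclusions, hence every $\mathfrak M(O)$. By irreducibility it commutes with $\mathsf V(g)$ up to a phase. As in [F], taking the nonzero vacuum expectation shows that the phase is one. So $U\in G_{\rm rce}$. ∎

**The restriction on topology is necessary.** We use the two versions of the massless current compared in [F, §5.3]. Let $L(M)$ be the presymplectic space of real, spacelike compact solutions of $\Box\phi=0$ with $\int_\Sigma\nabla_n\phi=0$. Let $L'(M)$ be its quotient by the constant solutions it contains. Both are functors with injective morphisms, and they coincide when $\Sigma$ is noncompact.

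The Weyl algebras of $L\oplus L'$ form a causal additive theory on all spacetimes. On elementary spacetimes, exchanging the summands is an automorphism. On $\mathbb R\times S^3$, the constant solution $1$ is a sum of solutions with Cauchy data $(\chi_i,0)$ supported in balls. An extension of the exchange would therefore send the nontrivial Weyl unitary of $(1,0)$ to that of $(0,[1])=0$, which is the identity. So no extension exists.

## 5. Proof of Theorem C

### 5.1 Fragmentation

Haag duality localizes $\mathsf V(g)$ in any double cone containing the perturbation. To verify (R3) for charged fields, we must also handle perturbations that surround the charge.

**Lemma 9.** *Let $r$ satisfy (R1) and (R2), and let $K$ be the closed base of a double cone. If $g-\eta$ is supported in $K^\perp=M_0\setminus J(K)$, then $r(g)$ is a product of factors $r(h)^{\pm1}$, where each $h-\eta$ is supported in a double cone contained in $K^\perp$.*

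*Proof.* The axioms are independent of the inertial frame, so take $K=\{t=0,\ |x|\le R\}$.

*Step 1: a temporal function equal to $t$ outside a compact subset of $K^\perp$.* There are $0<\mu<1$ and $a>0$ with $|t|<\mu(|x|-R)-2a$ on $\operatorname{supp}(g-\eta)$. Round off this radial function near the origin and bend it downward at large radius. This gives a smooth $f$ with $|df|<1$, such that $\{|t|<f\}$ contains the support and $\{|t|\le f+a\}$ is compact in $K^\perp$.

Choose a smooth nondecreasing $\beta$ that vanishes exactly on $(-\infty,0]$ and equals one on $[a,\infty)$. The function $\kappa_1=t\,\beta(|t|-f(x))$ is $C^1$, with
$$d\kappa_1=\beta\,dt+\beta'\,(|t|\,dt-t\,df).$$
This vanishes on $Z=\{|t|\le f\}$ and is future timelike elsewhere, where $g=\eta$.

Add $\varepsilon\rho\kappa_2$, where $\kappa_2$ is any temporal function for $g$ and $\rho\in C_c^\infty(K^\perp)$ equals one near $Z$. For small $\varepsilon>0$, the differential of the sum is timelike everywhere. A smooth $C^1$-approximation gives a temporal function $\kappa$ with $\kappa-t$ compactly supported in $K^\perp$.

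*Step 2: reduction to timelike $dt$.* Let $v$ be the $g$-gradient of $\kappa$, normalized by $v(\kappa)=1$. It equals $\partial_t$ outside a compact subset of $K^\perp$. Form $\Psi_\pm$ as in Lemma 5, with $v'=\partial_t$. Then $t\circ\Psi_\pm=\kappa$, and $\Psi_\pm$ is the identity near $J^\pm(K)$.

Consequently $\Psi_+\Psi_-^{-1}=\mathrm{id}\times\delta$, with $\delta\in\mathrm{Diff}_c(\mathbb R^3\setminus K)$. The spin argument of Lemma 5 applies unchanged. Lemma 4 therefore gives an isotopy $\delta_\lambda$ from the identity to $\delta$, supported away from $K$.

Let $\lambda(t)$ pass from $0$ to $1$ within $|t|<\varepsilon$, and let $\Psi$ be $\Psi_-$ followed by $(t,x)\mapsto(t,\delta_{\lambda(t)}x)$. Then $\Psi=\Psi_\pm$ for $\pm\kappa\ge\varepsilon$, so $\Psi$ has compact support. For small $\varepsilon$, it is also the identity near $J(K)\cap\{|t|\le\varepsilon\}$, and hence near all of $J(K)$. By (R1), replace $g$ by $\Psi_*g$. Now $dt$ is timelike and the support is still in $K^\perp$.

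*Step 3: cutting the support.* For $\chi\in C_c^\infty(K^\perp;[0,1])$, let $g_\chi$ interpolate from $\eta$ to $g$ with weight $\chi$. These metrics have uniformly bounded light speeds. So there are four independent linear functions $\ell_i$, close to $t$, whose level planes are spacelike Cauchy surfaces for all of them.

Suppose $\operatorname{supp}\chi$ has width $w$ in the coordinate $\ell_i$. Use a partition of unity in that coordinate to write $\chi=\chi_1+\chi_2+\chi_3$. Arrange that $\chi_1$ is supported strictly before the middle plane and $\chi_3$ strictly after it, and that $\chi_1+\chi_2$ and $\chi_2+\chi_3$ have width at most $2w/3$. By (R2),
$$r(g_\chi)=r(g_{\chi_2+\chi_3})\,r(g_{\chi_2})^{-1}\,r(g_{\chi_1+\chi_2}).$$
Start with $\chi=1$ on $\operatorname{supp}(g-\eta)$ and iterate in all four coordinates. The supports become arbitrarily small and remain in a fixed compact subset of $K^\perp$. ∎

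### 5.2 Fields on elementary spacetimes

We use the following standard fact. If a C\*-algebra $\mathfrak B$ with a $G$-action contains multiplets $\psi^\sigma$ of all types, then
$$\mathfrak B=\overline{\operatorname{span}}\{(\psi_j^\sigma)^*a:\ a\in\mathfrak B^G\}. \tag{5}$$
Indeed, a tuple $x_j$ transforming like $\psi_j$ equals $a\psi_j$, with $a=\sum_ix_i\psi_i^*$ invariant. Take adjoints and apply the Peter–Weyl theorem.

If $g-\eta$ is supported in a double cone $O$, then $r_A(g)$ fixes the algebras of double cones spacelike to $O$. Haag duality gives $\mathsf V(g)\in\mathfrak M(O)$. Define
$$\tilde r(g)=\operatorname{Ad}\mathsf V(g)\in\operatorname{Aut}\mathfrak F.$$
By irreducibility, the unitaries $\mathsf V(g)$ satisfy the relations (R1) and (R2) up to phases. So $\tilde r$ satisfies them exactly.

Let $K$ be the closed base of $O_1$. Fields in $\mathfrak F(O_1)$ commute with observables in spacelike double cones. By Lemma 9, they are fixed by $\tilde r(g)$ whenever $g-\eta$ is supported in $K^\perp$. This proves (R3).

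Theorem A now gives a theory $F$ on elementary spacetimes with $F(M_0)=\mathfrak F$. The inclusion $\mathfrak A\subset\mathfrak F$ and the action of $G$ are morphisms of responses, so they extend naturally. By (G5), $F(M)^G=A(M)$, and each $F(M)$ contains multiplets of all types.

The formula for local algebras in Theorem A gives $\mathfrak F(O_1)\subset F(M_0;O)$ when $\overline O_1\subset O$. Applying (5) to $F(M_0;O)$, with multiplets from $\mathfrak F(O_1)$, gives $F(M_0;O)\subset\mathfrak F(O)$.

### 5.3 Charge transport has no holonomy

Let $M$ have noncompact Cauchy surfaces of any topology. Let $E$ denote averaging over $G$. For an elementary region $V\subset M$, complete $F(V)\otimes_{A(V)}A(M)$ to a Hilbert $A(M)$-module $\mathcal E_V$, with inner product
$$\langle f\otimes a,f'\otimes a'\rangle=a^*E(f^*f')a'.$$
The algebra $F(V)$ acts on the left, faithfully because $E$ is faithful. The group $G$ acts by unitaries.

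For $V\subset V'$, the natural map $\mathcal E_V\to\mathcal E_{V'}$ preserves inner products and intertwines these actions. It is onto by (5). Since elementary regions are connected and form a basis, these modules define a local system on $M$.

**Lemma 10.** *This local system has trivial holonomy.*

*Proof.* Cover a loop by a cyclic chain of elementary regions $V_1,\dots,V_m$. For a fixed $\sigma$, choose multiplets $\psi^{(i)}$ in small elementary regions around the points where the loop passes from $V_i$ to $V_{i+1}$, with $\psi^{(m)}=\psi^{(0)}$. Put
$$u_i=\sum_j\psi_j^{(i)}\psi_j^{(i-1)*}\in A(V_i).$$
Since $\psi_j^{(i-1)*}=\psi_j^{(i)*}u_i$, the holonomy sends
$$\psi_j^{(0)*}\otimes a\ \longmapsto\ \psi_j^{(0)*}\otimes u_m\cdots u_1a.$$
By (5), it suffices to show that $u_m\cdots u_1=1$.

Every loop is freely homotopic to an embedded circle in a Cauchy surface, so assume it is one. Its tubular neighbourhood is a solid torus. Both spin structures on a solid torus are induced by embeddings in $\mathbb R^3$, because a full twist of the normal discs exchanges them. By Lemma 1, some region $T$ containing the circle has a morphism into an elementary spacetime $X_g$.

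Choose all $V_i$ inside $T$. The image of $u_m\cdots u_1\in A(T)$ in $F(X_g)$ telescopes to $1$. Since $A(T)\to A(X_g)$ is injective, the product is $1$ in $A(T)$, and therefore in $A(M)$. ∎

We can thus identify all $\mathcal E_V$ with a single module $\mathcal E(M)$. It carries faithful actions $\lambda$ of all $F(V)$, compatible with inclusions.

**Lemma 11.** *For causally disjoint elementary regions $V_1,V_2$, the algebras $\lambda F(V_1)$ and $\lambda F(V_2)$ graded-commute.*

*Proof.* By §3.2, it suffices to consider elements of the algebras of discs $K_i\subset V_i$. By (G1), both discs lie in one Cauchy surface. The disc theorem [H, Chapter 8, §3] gives a relatively compact coordinate ball $S$ in that surface in which they are disjoint round balls. Choose slightly larger open round balls $S_i\subset S\cap V_i$ with disjoint closures.

Embed $W=D(S)\cap\{|t|<\varepsilon\}$ in $X_g$ by Lemma 1, with light speeds at most $c$ independently of $\varepsilon$. Our elements are localized in the elementary regions $V_i\cap W\cap D(S_i)$. The images of these regions lie in the domains of dependence of round balls at $t=-3\varepsilon$, whose radii exceed those of $S_i$ by $4c\varepsilon$.

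For small $\varepsilon$, these two balls are disjoint. They lie in the flat past of $X_g$, so $\tau_g^-$ carries our elements into the field algebras of spacelike double cones. They therefore graded-commute in $F(W)$, and hence on $\mathcal E(M)$. ∎

### 5.4 The global field algebra

Let $U\subset M$ be a relatively compact region. Since Cauchy surfaces are noncompact, there is an elementary region $V_0$ causally disjoint from $U$. For $b\in A(M;U)$, define
$$\lambda(b)(f\otimes a)=f\otimes ba,\qquad f\in F(V_0). \tag{6}$$
By (H1), $b$ commutes with $A(M;V_0)$. So for unitary $b$ this formula preserves inner products, and by linearity it defines a representation by adjointable operators. If $b$ is localized in an elementary subregion of $U$, Lemma 11 shows that (6) agrees with the action already defined.

The definition does not depend on $V_0$. Given another choice, take multiplets $\psi,\psi'$ of the same type in the two regions. Transport along a path gives a unitary $u\in A(M)$ with $\psi_j^*\otimes a=\psi_j'^*\otimes ua$. The two versions of (6) agree on these vectors exactly when $ub=bu$. This holds for $b$ localized in elementary subregions of $U$, by the preceding paragraph. By (H2), it holds for all $b\in A(M;U)$.

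By regularity, $\lambda$ extends to $A(M)$. It is faithful, because $\lambda(b)(1\otimes1)=1\otimes b$. Define $F(M)$ to be the C\*-algebra generated by $\lambda A(M)$ and all $\lambda F(V)$. The group $G$ acts by conjugation and fixes $\lambda A(M)$. For every elementary $V\subset M$,
$$F(M)=\overline{\operatorname{span}}\ \lambda F(V)\cdot\lambda A(M). \tag{7}$$
To see this, note that the right side is independent of $V$, by (5) and connectedness of $M$. It is therefore invariant under left multiplication by every $\lambda F(V)$. It is invariant under $\lambda A(M;U)$, as one sees by choosing $V$ causally disjoint from $U$. Finally, it contains $1$.

Averaging (7) over $G$ gives $F(M)^G=A(M)$. For elementary $M$, taking $V=M$ recovers the algebra of §5.2.

For a morphism $M\to N$ we have $\mathcal E(N)=\mathcal E(M)\otimes_{A(M)}A(N)$. The map $x\mapsto x\otimes1$ on adjointable operators is injective, since $A(M)\to A(N)$ is. It sends the generators of $F(M)$ to the corresponding generators of $F(N)$. So $F$ is a functor with injective equivariant morphisms. Regularity and the time-slice property follow from (7) and the same properties of $A$.

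For causally disjoint regions $U_1,U_2$, apply (7) in each of them. Graded commutativity then follows from (H1), formula (6) and Lemma 11.

An automorphism of $F$ fixing $A$ is an element of $G$ on $M_0$. It agrees with that element on elementary spacetimes by (G5), and everywhere by (7). This proves parts 1–3.

### 5.5 Uniqueness and spin

Let $F'$ be another theory as in part 4. By (G5), every $F'(V)$ with $V$ elementary contains multiplets of all types. The automorphisms $r_{F'}(g)$ and $\operatorname{Ad}\mathsf V(g)$ agree on $\mathfrak A$. Both fix $F'(M_0;O)$ for a double cone $O$ at large spacelike distance. By (5), they agree on $\mathfrak F$. Theorem A identifies $F'$ with $F$ on elementary spacetimes, equivariantly and over $A$.

For general $M$, (5) shows that $f\otimes a\mapsto fa$ identifies $\mathcal E(M)$ with the completion of $F'(M)$ in the inner product $E(x^*y)$. Left multiplication by $F'(M)$ is faithful. It agrees with $\lambda$ on each $F(V)$. It also agrees with (6) on observables, since they commute with causally disjoint fields. Hence $F'(M)\cong F(M)$ naturally, which proves part 4.

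Finally, suppose $A$ ignores spin structures. The deck transformation of the spin cover defines an automorphism of $F$ that fixes $A$ and commutes with $G$. It is therefore a central element $s\in G$.

Take a region $T$ whose Cauchy surface is a solid torus. Its two spin structures differ by one deck transformation on one overlap of a cyclic chain around it. So the two products $u_m\cdots u_1\in A(T)$ in Lemma 10 differ by the scalar $\sigma(s)^{\pm1}$. Both products equal $1$. Thus $\sigma(s)=1$ for all $\sigma$, and $s=1$.

It follows that $F$ descends to elementary spacetimes without spin structures. The construction of $F(M)$ uses only these algebras and $A$, so it descends as well. This proves part 5 and completes the proof of Theorem C. ∎

On a spacetime with compact Cauchy surfaces, Theorem C gives field algebras for all regions with noncompact Cauchy surfaces. We make no claim about a global field algebra in that case.
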